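\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Percolation and Epidemic Thresholds in Maximally Random Clustered Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve bond percolation rigorously on a network drawn uniformly
from all those in which every vertex has a given degree $k$ and a
number of triangles lying between given consecutive triangular
numbers. This fixes its clustering coefficient $c$ to within $2/k$.
For degree exponent $\gamma$ and $c\sim k^{-\alpha}$ with
$0\le\alpha<2$, the threshold is zero if and only if
$\gamma\le4-\alpha/2$. Clustering thus removes the threshold from a
range of networks with finite degree variance, and it also changes
the critical exponent. For arbitrary exact triangle counts, we prove
that scale-free networks have no threshold if $c\le c_0/(k-1)$ at
large $k$ with $c_0<1$, and that this can fail at $c_0=1$ and under
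strong clustering.
\end{abstract}

\maketitle

Much of what is known about complex networks comes from asking what
a few local measurements imply about a system that is otherwise
random. Percolation is the standard example. If only the degrees are
specified, and their distribution $P(k)\sim k^{-\gamma}$ is scale-free
(SF), then a giant component survives the random deletion of any fixed
proportion $1-p<1$ of the edges precisely when
$\gamma\le3$~\cite{Cohen,Janson}.

The same calculation describes epidemics. In the
susceptible-infected-removed model with a fixed infectious period,
an outbreak is a bond percolation cluster, with $p$ the probability
of transmission along an edge~\cite{Grassberger}. A vanishing
threshold $p_c$ then means that arbitrarily weak infections can reach
a finite fraction of the population.

After the degree, the most common local measurement is the clustering
coefficient. Serrano and Bogu\~n\'a~\cite{SB} concluded that
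clustering cannot restore a threshold in random SF networks. They used
a branching approximation for {\it weak transitivity},
$c(k)\le1/(k-1)$, and simulations above that line. Exact solutions
followed for networks assembled from chosen motifs, such as disjoint
triangles~\cite{Newman,Miller}, cliques~\cite{Trapman,Gleeson}, and
general subgraphs or communities~\cite{Karrer,HCM}. The answer depends
on the construction. Some clique and spatial models have $p_c>0$ with
$\gamma<3$~\cite{Trapman,Gracar}. A class of self-similar networks has
$p_c=0$ with the unclustered critical exponent~\cite{SKB}, whereas
triadic closure can change the exponents~\cite{Cirigliano}.

To isolate the effect of clustering, one should instead give equal
weight to all networks with the prescribed measurements. Percolation
in ensembles of this kind has been explored by simulation, with the
mean clustering of each degree class as the
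constraint~\cite{Colomer}. The closest rigorous work is that of van
der Hoorn, Lippner and Mossel~\cite{HLM}, who showed that a typical
regular graph with a large total number of triangles puts almost all
of them in isolated cliques. Here we constrain every vertex separately
and allow heavy-tailed degrees. We prove that the uniform ensemble has
the same giant component as Gleeson's clique model~\cite{Gleeson},
although no motif is assumed. It follows that {\it local clustering
$c\sim k^{-\alpha}$ moves the boundary for a vanishing threshold from
$\gamma=3$ to $\gamma=4-\alpha/2$}. We then fix the triangle counts
exactly, and show that the conclusion of Ref.~\cite{SB} is a theorem
below the line $c=1/(k-1)$ and has counterexamples on it and above it.

We first define the ensemble. Vertex $i\in\{1,\dots,N\}$ has degree
$k_i$, lies in $T_i$ triangles, and has clustering coefficient
$c_i=T_i/\binom{k_i}{2}$. Prescribe $k_i$ and an integer
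$s_i\in\{0,2,3,\dots\}$ with $s_i\le k_i$. Let $\Omega$ be the set of
simple graphs with these degrees such that, for every $i$,
\begin{equation}
T_i\in I_i,\qquad\text{where }\min I_i=\binom{s_i}{2}.
\label{window}
\end{equation}
The sets $I_i$ are otherwise arbitrary. In the main example, $I_i$
runs from $\binom{s_i}{2}$ up to, but not including, the next
triangular number. These windows cover all possible values of $T_i$
and fix $c_i$ to within $2/k_i$. The conditions $T_i=\binom{s_i}{2}$
and $T_i\ge\binom{s_i}{2}$ are also allowed. Our network is a uniform
element of $\Omega$.

Put $f_i=k_i-s_i$. We assume that the empirical distribution of
$(k_i,s_i)$ converges as $N\to\infty$, write $\langle\cdot\rangle$ for
averages in the limit, and require $\langle f\rangle>0$. We take
$\sum_ik_i$ even and the number $N_s$ of vertices with $s_i=s$
divisible by $s+1$. Finally, for some $\epsilon>0$,
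\begin{equation}
\sum_ik_i^{1+\epsilon}=O(N),\qquad k_{\max}\le N^{1/2-\epsilon}.
\label{moment}
\end{equation}
Any limit distribution with $\langle k^{1+\epsilon}\rangle<\infty$,
and so any $\gamma>2$, can be obtained by truncating the degrees and
rounding the class sizes. By H\"older's inequality, every vertex set
$U$ satisfies
\begin{equation}
\sum_{i\in U}k_i=O\left(N(|U|/N)^{\epsilon/(1+\epsilon)}\right).
\label{holder}
\end{equation}
We write ``whp'' for ``with probability tending to one'' and $\asymp$
for equality up to constant factors.

As in Ref.~\cite{SB}, the multiplicity $m_{ij}$ counts the triangles
on the edge $ij$. We call an edge {\it free} if $m_{ij}=0$. The other
edges form the {\it skeleton}. The plan is to show that the free edges
behave like a configuration model, to identify the skeleton by
counting, and then to percolate.

Consider the free edges. Fix any simple graph $H$ with degrees at most
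$k_i$, and add stubs to bring the degrees up to $k_i$. Suppose that
there are $M\asymp N$ stubs, and pair them uniformly at random. Call a
pairing {\it clean} if it creates no loop, multiple edge or new
triangle. We claim that, uniformly in $H$,
\begin{equation}
\Pr(\text{clean})\ge e^{-o(N)}.
\label{clean}
\end{equation}
At most $1+k_{\max}^2$ vertices lie within distance two of a given
vertex. By Eqs.~(\ref{moment}) and (\ref{holder}), their total degree
is at most $b=O(N^{1-2\epsilon^2/(1+\epsilon)})$. Reveal the pairs one
at a time, and call a pair bad if its ends were already within
distance two. The expected number of bad pairs is at most
$\sum_{t\le M/2}b/(M-2t+1)$. Hence at least half of all pairings have
at most $q=O(b\ln N)$ bad pairs. Deleting these leaves a clean partial
pairing.

To complete it, take two unpaired stubs, at vertices $i$ and $j$.
Choose a paired edge $uv$ whose ends are both at distance at least
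three from $i$ and from $j$. This is possible because at most $2b$
edges are excluded. Replace $uv$ by $iu$ and $jv$, which keeps the
pairing clean, and repeat. In total $O(q)$ pairs change, so each clean
pairing arises from at most $M^{O(q)}=e^{o(N)}$ original ones. This
proves Eq.~(\ref{clean}).

A lower bound on $|\Omega|$ follows. Call a complete graph on $s+1$
vertices a {\it proper clique} if all its vertices have $s_i=s$. With
$g_s=N_s/(s+1)$, the number of partitions of the vertices into proper
cliques is
\begin{equation}
\prod_s\frac{N_s!}{(s+1)!^{g_s}\,g_s!}
\ge N^{\sum_s(N_s-g_s)}e^{-O(N)}.
\end{equation}
Here we used that $\sum_sN_s\ln(s+1)$ and $\sum_sN_s\ln(N/N_s)$ are
$O(N)$, the latter because a distribution on the nonnegative integers
with bounded mean has bounded entropy. Each clean pairing of the
remaining $M=\sum_if_i$ stubs gives a graph in $\Omega$, and each such
graph comes from $\prod_if_i!=e^{O(N)}$ pairings. Since
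$(M-1)!!=N^{M/2}e^{O(N)}$, we obtain
\begin{equation}
|\Omega|\ge N^We^{-O(N)},\quad
W=\sum_i\left(\frac{f_i}{2}+\frac{s_i}{s_i+1}\right).
\label{lower}
\end{equation}

For the upper bound we use the random ordering argument of
Ref.~\cite{HLM}, with an encoding suited to unbounded degrees. Given
an ordering of the vertices, call an edge {\it leading} if no common
neighbor of its ends precedes both ends. In a random ordering, $ij$ is
leading with probability $2/(m_{ij}+2)$. Some ordering therefore has
at most
\begin{equation}
\Phi=\sum_{\text{edges }ij}\frac{2}{m_{ij}+2}
\end{equation}
leading edges. Fix one, and number the stubs at each vertex $i$ from
$1$ to $k_i$. Record which stubs belong to leading edges and how they
are paired. For graphs with $\Phi\le\phi$, there are at most
$N^\phi e^{O(N)}$ such records.

Every other edge $uv$ has a common neighbor $w$ that precedes $u$ and
$v$. Mark one of its stubs, say the one at $u$, and attach three
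numbers to it: those of the stubs leading from $u$ to $w$, from $w$ to
$v$, and from $v$ to $u$. These determine $uv$ once $uw$ and $wv$ are
known. By induction on the position of the earlier end of an edge,
repeated use of this rule recovers the whole graph. The ordering
itself need not be recorded.

There are $e^{O(N)}$ choices of marked stubs. The three numbers are at
most $\Delta_u$, the largest degree among $u$ and its neighbors, so
the logarithms of all the numbers add up to at most
$R=3\sum_uk_u\ln\Delta_u$. Now
$k\ln\Delta\le k^{1+\epsilon}+O(\Delta^\epsilon)$ and
$\sum_u\Delta_u^\epsilon\le\sum_w(k_w+1)k_w^\epsilon$, whence $R=O(N)$
uniformly. There are at most $e^{2R}\zeta(2)^n$ lists of $n$ positive
integers with product at most $e^R$, since the inverse squares of the
products of all lists sum to $\zeta(2)^n$. Thus, among graphs with the
given degrees,
\begin{equation}
\#\{\text{graphs with }\Phi\le\phi\}\le N^\phi e^{O(N)}.
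\label{upper}
\end{equation}

The two bounds meet because of an inequality that holds at each vertex
separately. For a graph $L$ with degrees $m_u$, let
$\psi(L)=\sum_um_u/(m_u+2)$. If $L$ has at least $\binom s2$ edges,
then
\begin{equation}
\psi(L)\ge\frac{s(s-1)}{s+1},
\label{local}
\end{equation}
with equality only if its edges form a complete graph on $s$ vertices.
This is trivial for $s=0$. For $s\ge2$, discard the isolated vertices.
If $s$ vertices remain, then $L$ is complete and equality holds.
Suppose that more remain. For $s=2$ we have $\psi\ge1>2/3$. For $s=3$,
five or more vertices give $\psi\ge5/3$, and four vertices with degree
sum at least six give $\psi\ge8/5$. Both values exceed $3/2$.

For $s\ge4$, let $U$ consist of $s$ vertices of largest degree, and
let $m$ be the least degree in $U$. Let $n\ge1$ edges have an end
outside $U$. The vertices outside $U$ contribute at least $n/(m+2)$ to
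$\psi$. If $u\in U$ is nonadjacent to $\mu_u$ other vertices of $U$,
then
\begin{equation}
\frac{s-1}{s+1}-\frac{m_u}{m_u+2}\le\frac{2\mu_u}{(s+1)(m+2)},
\end{equation}
because the left side equals $2(s-1-m_u)/[(s+1)(m_u+2)]$. At most $n$
pairs in $U$ are nonadjacent, so $\sum_u\mu_u\le2n$. The total loss in
$U$ is then at most $4n/[(s+1)(m+2)]$, which is less than the gain
outside. This proves Eq.~(\ref{local}).

Apply it to the graph $L_i$ spanned by the neighbors of $i$, which has
$T_i$ edges and degrees $m_{ij}$. For every graph in $\Omega$ we get
\begin{equation}
\Phi=\frac12\sum_i\left[k_i-\psi(L_i)\right]\le W.
\end{equation}
Call $i$ {\it regular} if equality holds in Eq.~(\ref{local}). Only
finitely many graphs have at most $K$ vertices, so each irregular
vertex of degree at most $K$ lowers $\Phi$ by at least some
$\delta_K>0$. By Eqs.~(\ref{lower}) and (\ref{upper}), the probability
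of having $\eta N$ or more such vertices is at most
$N^{-\delta_K\eta N}e^{O(N)}$, which tends to zero. As $K$ and
$\eta>0$ are arbitrary, whp only $o(N)$ vertices are irregular. By
Eq.~(\ref{holder}), they have $o(N)$ neighbors.

A regular vertex $i$ forms a clique of size $s_i+1$ with its skeleton
neighbors. If these neighbors are regular too, their cliques contain
this one and are contained in it, so it is a proper clique and a
component of the skeleton. We conclude that {\it $\ln|\Omega|=W\ln
N+O(N)$, and whp all but $o(N)$ vertices lie in skeleton components
that are proper cliques}.

We can now percolate. Let $B$ be the union of the other skeleton
components. Condition on $B$, with $|B|=o(N)$, and on the skeleton
inside $B$. The compatible graphs of $\Omega$ are exactly those
obtained by partitioning the remaining vertices into proper cliques
and pairing the free stubs cleanly, and each is obtained equally
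often. We may therefore take the partition and the pairing independent
and uniform, and condition on cleanliness at the end. By
Eq.~(\ref{clean}), any statement that fails with exponentially small
probability before this conditioning holds whp after it.

Fix $0<p<1$. Reveal the partition and the retained skeleton edges.
Contract each resulting cluster to a node, whose weight is its number
of vertices. Following Janson~\cite{Janson}, cut off each free stub
with probability $1-\sqrt p$, turning it into a node of degree one and
weight zero. A free edge is retained when neither stub is cut. The
percolation clusters are then the components of a configuration model
on the nodes, measured by weight.

The joint distribution of degree and weight of the nodes, and both
means, are within any fixed distance of their limits except with
exponentially small probability. To see this, discard $B$ and the
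cliques that contain a vertex of degree above $K$. By
Eq.~(\ref{holder}), this removes a fraction of the vertices and stubs
that tends to zero as $K\to\infty$. The remaining node counts change
by a bounded amount if two vertices are exchanged in the partition, or
if the state of one edge or stub is changed. The Azuma-Hoeffding
inequality then applies.

In the limit, the other members of a vertex's clique have independent
numbers of free stubs, with generating function
$F_s(x)=\langle x^f|s\rangle$ and mean $\bar f_s$. Let $J$ be the size
of the cluster of a given vertex in the percolated complete graph on
$s+1$ vertices, and include $J$ in the averages. Let $\xi$ be the
extinction probability of the branching process that starts by
following an uncut stub, and put $x=1-\sqrt p+\sqrt p\,\xi$. The
partner stub is cut with probability $1-\sqrt p$. Otherwise it belongs
to a vertex chosen in proportion to $f$, from which the process
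continues through $f-1$ stubs and $J-1$ further vertices. Hence $x$ is
the least root in $[0,1]$ of
\begin{equation}
x=1-p+p\,
\frac{\langle f\,x^{f-1}F_s(x)^{J-1}\rangle}{\langle f\rangle},
\label{fixed}
\end{equation}
and the process started from a random vertex survives with probability
\begin{equation}
S(p)=1-\langle F_s(x)^J\rangle.
\label{giant}
\end{equation}

To pass from the branching process to the network we use two results
of Bollob\'as and Riordan (Theorem 2 and Sec.~2 of Ref.~\cite{BR}).
They concern configuration models whose degree distribution and mean
are sufficiently close to those of a fixed law with finite positive
mean. Both hold to any fixed accuracy, with exponentially small
failure probability. First, the fraction of nodes with a given
property of their bounded-radius neighborhood is the branching process
probability of that property. Second, if degrees above two have
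positive probability, the fraction of nodes in the largest component
is the survival probability.

By the first result, a fraction close to $\xi^\ell$ of the nodes of
degree $\ell$ lie in components of at most $n$ nodes, for $n$ large
and fixed. By symmetry these form, given their number, a uniform
subset of the nodes of degree $\ell$. Hoeffding's inequality for
sampling without replacement, with the truncation above, shows that
their total weight over all $\ell$ is close to $N[1-S(p)]$. By the
second result, all but an arbitrarily small fraction of the nodes lie
in these components or in the largest one. (If no degree above two has
positive probability, the nodes of degree one force $\xi=1$, and the
first result suffices.) By the same truncation, a small fraction of
the nodes carries a small fraction of the weight.

We have proved that {\it in the uniform ensemble $\Omega$, for every
$0<p<1$, whp the largest percolation cluster has $NS(p)+o(N)$ vertices
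and all others have $o(N)$}. Equations (\ref{fixed}) and (\ref{giant})
are those found by Gleeson~\cite{Gleeson} for networks built from
cliques, a case covered rigorously by Ref.~\cite{HCM}. What is new is
that they hold for almost all networks satisfying Eq.~(\ref{window}).

The branching process has no offspring with positive probability, so
$S(p)>0$ exactly when its mean
\begin{equation}
\Lambda(p)=p\,\frac{\langle f(f-1)\rangle
+\langle\bar f_s^{\,2}(J-1)\rangle}{\langle f\rangle}
\end{equation}
exceeds one. We need two standard facts about $J$. If $sp\le1/2$, its
mean is at most $2$. If $sp$ exceeds a large absolute constant, then
$J\ge s/2$ with probability at least $1/2$~\cite{ER}. The second fact
and the bound $J\le s+1$ show that $\Lambda(p)$ is either infinite for
all $p$ or $O(p)$, and that
\begin{equation}
p_c=0\iff
\langle f^2\rangle+\langle s\bar f_s^{\,2}\rangle=\infty.
\label{criterion}
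\end{equation}

Now let the limit distribution be SF, in the sense that
$\Pr(K\le k<2K)\asymp K^{1-\gamma}$ for large $K$, with $\gamma>2$.
Suppose that, at large $k$, the prescribed clustering
$c=\binom s2/\binom k2$ is bounded away from one and satisfies
$c\asymp k^{-\alpha}$ with $0\le\alpha<2$. Put $a=1-\alpha/2$. Then
$s\asymp k^a$ and $f\asymp k$. Vertices with the same large $s$ have
comparable degrees, so $\bar f_s\asymp k$ as well.
Equation~(\ref{criterion}) reduces to
$\langle k^{2+a}\rangle=\infty$, that is,
\begin{equation}
p_c=0\iff\gamma\le4-\frac\alpha2.
\label{boundary}
\end{equation}
Thus {\it for $3<\gamma\le4-\alpha/2$, clustering destroys the
percolation and epidemic thresholds that the degrees alone would
give}. The reason is that about $k^a$ vertices of degree $k$ share a
clique, which resists dilution and acts as one vertex of degree
$k^{1+a}$. Even weak transitivity, $\alpha=1$, moves the boundary to
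$\gamma=7/2$. The formula of Ref.~\cite{SB} gives $\gamma=3$ there
because it also assumes uncorrelated degrees and small multiplicities,
neither of which is imposed in $\Omega$.

The same equations give the growth of the giant component as $p\to0$
when $\gamma<3+a$. Put $y=1-x\le p$, and use
$1-(1-y)^n\asymp\min(1,yn)$. For large $k$, the cluster of a vertex
within its clique carries a number $\asymp kJ$ of free stubs. For
bounded $k$ it carries a bounded number. The two facts about $J$ then
turn Eq.~(\ref{fixed}) into $y/p\asymp U_0+U_1$, with
\begin{align}
U_0&=\langle k\min(1,yk)\rangle,\nonumber\\
U_1&=\langle k\min(1,yk^{1+a})\,{\bf 1}_{k>p^{-1/a}}\rangle.
\end{align}
Summing over dyadic ranges of $k$ gives
\begin{equation}
U_1\asymp\min\left(p^{(\gamma-2)/a},\,y^{(\gamma-2)/(1+a)}\right).
\end{equation}
This estimate is unchanged if the cutoff $p^{-1/a}$ is multiplied by a
constant, which takes care of the range $sp\asymp1$. Likewise,
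$U_0\asymp y^{\gamma-2}$ for $\gamma<3$, and $U_0=O(y\ln(1/y))$
otherwise.

From $pU_1=O(y)$ we see that $y$ is at least of the order of
\begin{equation}
y_1=\min\left(p^{1+(\gamma-2)/a},\,p^{(1+a)/(3+a-\gamma)}\right).
\end{equation}
For $\gamma\ge3$ this makes $pU_0=o(y)$, so $y\asymp pU_1$ and
$y\asymp y_1$. For $\gamma<3$, balancing $y/p$ against the larger of
the two terms gives $y\asymp\max(y_1,p^{1/(3-\gamma)})$. Finally,
Eq.~(\ref{giant}) shows that $S$ is at least of order $y$ and at most
of order $y+p^{1/a}U_1$, which is $O(y)$ because $a\le1$. Therefore
$S\asymp p^\beta$, where
\begin{equation}
\beta=
\begin{cases}
\dfrac1{3-\gamma},&2<\gamma\le2+\frac\alpha2,\\[8pt]
1+\dfrac{2(\gamma-2)}{2-\alpha},&2+\frac\alpha2<\gamma\le3,\\[8pt]
\dfrac{4-\alpha}{8-\alpha-2\gamma},&3<\gamma<4-\frac\alpha2.
\end{cases}
\label{beta}
\end{equation}
{\it The unclustered exponent $1/(3-\gamma)$ survives only for
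$\gamma\le2+\alpha/2$.}

We next drop the windows and consider the uniform graph with any
realizable exact sequence $(k_i,T_i)$. We keep Eq.~(\ref{moment}) and
the convergence of the degree distribution. Take weak transitivity
first: suppose that $\langle k^2\rangle=\infty$, and that
$c_i\le c_0/(k_i-1)$ whenever $k_i\ge k_0$, for fixed $c_0<1$ and
$k_0$. Each triangle uses two edges at a vertex, so these vertices
have at least $k_i-2T_i\ge(1-c_0)k_i$ free edges.

Given the skeleton, the free edges form a uniform clean pairing, and
Eq.~(\ref{clean}) applies. Along any sequence of skeletons, pass to a
subsequence on which the distribution of free degrees converges. In
the limit, a random free stub lies at a vertex of free degree at least
$j$ with probability at least
\begin{equation}
\frac{1-c_0}{\langle k\rangle}
\left\langle k\,{\bf 1}_{k\ge\max(k_0,\,j/(1-c_0))}\right\rangle.
\end{equation}
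This bound does not depend on the skeleton, and its sum over $j$
diverges. Now percolate the free edges alone, as above, with each
vertex as a node. The branching process dominates a fixed one of
infinite mean, so its survival probability is bounded below uniformly
in the skeleton. Hence {\it for $c_0<1$ and every $p>0$, there is a
$\delta>0$ such that whp some cluster has at least $\delta N$
vertices}. No assumption on correlations or on longer loops is needed.

For $c_0=1$, and for strong transitivity, exact counts can force the
opposite behavior. Take a set of {\it hubs}, each with an even degree
$k$, an even parameter $r$ satisfying $r=0$ or $24\le r\le k$, and
\begin{equation}
T=\binom r2+\frac{k-r}2.
\label{hub}
\end{equation}
Let the number of hubs with each value of $r$ be divisible by $r+1$,
and put $g=\sum_{\rm hubs}(k-r)/2$. Add $4g$, $2g$ and $g$ {\it small}
vertices of the respective types
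\begin{equation}
X=(6,13),\quad Y=(6,11),\quad Z=(4,6),
\end{equation}
written as $(k,T)$. Call two nonadjacent neighbors of a vertex a
{\it missing pair} of that vertex. The three types have $2$, $4$ and
$0$ missing pairs.

A {\it gadget} consists of four mutually adjacent $X$ vertices, all
joined to one $Z$ vertex and to two adjacent $Y$ vertices, with both
$Y$ vertices joined to the same hub. The sequence is realized by
grouping the hubs into cliques of size $r+1$ and giving each hub
$(k-r)/2$ gadgets. We show that every realization has this form.

Let $A$ consist of an $X$ vertex with no hub neighbor, together with
its six neighbors. It spans a complete graph minus two edges. The
three or four vertices not on these two edges, which we call the core,
have six neighbors in $A$. They therefore have no others and are of
type $X$. A vertex with five neighbors in $A$ has one neighbor
outside. That neighbor forms a missing pair with each core vertex, so
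the vertex is of type $Y$.

Suppose that the absent edges are $wu$ and $wu'$. Then $w$ is of type
$Z$, since two outside neighbors would give it eight missing pairs.
The four missing pairs of $u$ are those of its outside neighbor $h$
with the core, so $h$ is adjacent to $u'$. No other neighbor of $h$ is
adjacent to $u$ or $u'$. Thus $h$ has at least $2(k_h-2)$ missing
pairs, too many for a small vertex, and $A$ is a gadget.

Suppose instead that the absent edges $uu'$ and $ww'$ are disjoint.
The missing pairs of $u$ are $ww'$ and the three pairs of its outside
neighbor $h$ with the core. So $h$ is adjacent to $w$ and $w'$ and, by
the same argument at $w$, to $u'$. It has at least $2+4(k_h-4)$
missing pairs and is again a hub. In this case $A$ contains three $X$
vertices and sends four edges to a hub.

In both cases $A$ is a component of the graph spanned by the small
vertices, so different sets $A$ are disjoint. Let there be $g'\le g$
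gadgets and $Q$ {\it stray} edges, meaning edges between a hub and a
small vertex that belong to no gadget. Each $X$ vertex outside the
gadgets has a hub neighbor or falls under the second case, so
$Q\ge4(g-g')$. Let hub $h$ have $r_h+z_h$ hub neighbors and $Q_h$
stray edges. Counting the edges between hubs and small vertices gives
$2g'+Q=2g-\sum_hz_h$, whence
\begin{equation}
D\equiv\sum_{z_h<0}|z_h|\ge Q-2(g-g')\ge Q/2.
\label{deficit}
\end{equation}
A stray edge lies in at most five triangles, so
\begin{equation}
T_h\le\binom{r_h+z_h}2+\frac{k_h-r_h-z_h}2+5Q_h.
\end{equation}
If $z_h<0$, then $r_h\ge24$, and comparison with Eq.~(\ref{hub}) gives
$5Q_h\ge|z_h|(r_h-2)/2\ge11|z_h|$. Summing and using
Eq.~(\ref{deficit}), we find $11D\le5Q\le10D$. Hence $D=Q=0$, $g'=g$,
and every $z_h$ vanishes. Equation~(\ref{hub}) now forces the hub
neighbors of each hub to be mutually adjacent. Every component is thus
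one clique of hubs with its gadgets, and has $O(k_{\max}^2)$ vertices.

Given any $\gamma>2$, take $nk^{-\gamma}$ hubs of each even degree $k$
between a large constant and $n^{1/4}$, rounded down to a multiple of
$r+1$. Then $N\asymp n$, Eq.~(\ref{moment}) holds, and the limit
distribution is SF. The choice $r=0$ gives $c=1/(k-1)$ at every vertex
of degree above six. The choice $r=2\lfloor k^{1-\alpha/2}/4\rfloor$
gives $c\asymp k^{-\alpha}$ for any $0\le\alpha\le1$. In all these
cases, {\it no network with the prescribed degrees and triangle counts
has a giant component, even at $p=1$}. The condition $c_0<1$ is
therefore sharp as a condition on the large degrees, and
Eq.~(\ref{boundary}) cannot be extended from the windows of
Eq.~(\ref{window}) to all exact counts.

In summary, we have determined the giant component of maximally random
networks whose local clustering is fixed at resolution $2/k$. In SF
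networks of this kind the percolation and epidemic thresholds vanish
exactly for $\gamma\le4-\alpha/2$, and the critical exponent has the
three regimes of Eq.~(\ref{beta}). With arbitrary exact triangle
counts, a divergent second moment guarantees a vanishing threshold
when $c\le c_0/(k-1)$ at large degrees with $c_0<1$, but not when
$c_0=1$. These results leave degree correlations unconstrained and
assume the cutoff in Eq.~(\ref{moment}).

\end{document}
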